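\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The bilinear cone multiplier in the plane: all exponents, no cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the bilinear cone multiplier
$(1-\xi_1^2/\xi_2^2-\eta_1^2/\eta_2^2)_+^\lambda$, with no frequency cutoff, maps
$L^{p_1}(\R^2)\times L^{p_2}(\R^2)$ to $L^p(\R^2)$ under H\"older scaling. This happens if and only if $1<p_1,p_2<\infty$ and
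$\lambda>\max\{0,\,2/p_1-1,\,2/p_2-1,\,1-2/p\}$. The result covers $p<1$, all critical orders, and $\lambda=0$. For the regularized operator of Roncal, Shrivastava, Shuin and Zheng we halve the known order below $L^2$, find the critical order $1/2$ on $L^1\times L^\infty$, and show that small positive orders fail once an input exponent is below $8/5$.
\end{abstract}

\maketitle

\section{Introduction}

Stein \cite{St} asked for which $\lambda$ and $p$ the cone multiplier $(1-|\xi'|^2/\xi_n^2)_+^\lambda$ is bounded on $L^p(\R^n)$. Since the work of Mockenhaupt \cite{Mo}, the symbol has usually been studied after multiplication by a cutoff $\varphi(\xi_n)$. The problem in $\R^3$ was settled by Guth, Wang and Zhang \cite{GWZ}. In $\R^2$ the cone is a pair of lines and the linear operator is elementary.

On the bilinear side, the best studied symbol with a curved singularity is the Bochner--Riesz symbol $(1-|\xi|^2-|\eta|^2)_+^\lambda$. On the line, it is bounded in the local $L^2$ range at $\lambda=0$ \cite{GL} and in the whole Banach range for $\lambda>0$ \cite{BGSY}. For higher dimensions see \cite{DG,BGSY,JLV,JS}.

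The bilinear analogue of Stein's operator in the plane is
\begin{equation}\label{eq:def}
\C^\lambda(f,g)(x)=\int_{\R^4}\Big(1-\frac{\xi_1^2}{\xi_2^2}-\frac{\eta_1^2}{\eta_2^2}\Big)_+^\lambda\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\, d\eta,\qquad f,g\in\mathcal S(\R^2),
\end{equation}
where $\lambda\ge0$ and $u_+^0=\one_{u>0}$. Its symbol is singular on a curved hypersurface of $\R^4$ and is invariant under separate dilations of $\xi$ and $\eta$. We write $\C^\lambda_\varphi$ for the regularized operator, whose symbol has the additional factor $\varphi(\xi_2)\varphi(\eta_2)$ with $0\not\equiv\varphi\in C_c^\infty([1/2,2])$. Throughout,
\[
\frac1p=\frac1{p_1}+\frac1{p_2},\qquad p_-=\min\{p_1,p_2\}.
\]

Regularized bilinear cone multipliers were introduced by Shrivastava and Shuin in connection with pointwise convergence; see the account in \cite{RSSZ}. The closest earlier work is that of Roncal, Shrivastava, Shuin and Zheng \cite{RSSZ}, who bounded $\C^\lambda_\varphi$ for $p\ge1$. Their theorem gives every $\lambda>0$ when $2\le p_1,p_2\le4$, and $\lambda>1-2/p$ when $p_1,p_2>4$. It requires $\lambda>1/2$ at $(p_1,p_2)=(2,\infty)$, and at least $\lambda>2/p_--1$ when $p_-\le2$. They conjectured that every $\lambda>0$ is admissible for all exponents.

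Here we remove the cutoff and solve the boundedness problem for \eqref{eq:def} completely. Without the cutoff all ratios $|\xi|/|\eta|$ occur, and this changes the answer as well as the proof.

\subsection{Main result and method of proof}

Set
\[
\lambda(p_1,p_2)=\max\Big\{0,\ \frac2{p_1}-1,\ \frac2{p_2}-1,\ 1-\frac2p\Big\}.
\]

\begin{theorem}\label{main}
Let $\lambda\ge0$ and $1\le p_1,p_2\le\infty$. The estimate
\begin{equation}\label{eq:main}
\|\C^\lambda(f,g)\|_{L^p(\R^2)}\le C\|f\|_{L^{p_1}(\R^2)}\|g\|_{L^{p_2}(\R^2)},\qquad f,g\in\mathcal S(\R^2),
\end{equation}
holds if and only if $1<p_1,p_2<\infty$ and $\lambda>\lambda(p_1,p_2)$.
\end{theorem}

Thus every positive order is admissible precisely when $2\le p_1,p_2<\infty$ and $p\le2$, and $\C^0$ is unbounded for all exponents. No restriction $p\ge1$ is imposed. See Figure~\ref{fig}.

\begin{figure}[h]
\begin{tikzpicture}[scale=4]
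\fill[gray!25] (0.5,0)--(0.5,0.5)--(0,0.5)--cycle;
\draw[->] (0,0)--(1.1,0) node[right] {$1/p_1$};
\draw[->] (0,0)--(0,1.1) node[above] {$1/p_2$};
\draw (1,0)--(1,1)--(0,1);
\draw (0.5,0)--(0.5,0.5)--(0,0.5)--cycle;
\draw (0.5,0.5)--(1,1);
\node at (0.35,0.35) {$0$};
\node at (0.16,0.13) {$1-\frac2p$};
\node at (0.77,0.35) {$\frac2{p_1}-1$};
\node at (0.35,0.77) {$\frac2{p_2}-1$};
\node[below] at (0.5,0) {$\frac12$};
\node[below] at (1,0) {$1$};
\node[left] at (0,0.5) {$\frac12$};
\node[left] at (0,1) {$1$};
\end{tikzpicture}
\caption{The critical order $\lambda(p_1,p_2)$. The local $L^2$ triangle is shaded.}\label{fig}
\end{figure}

The bounds of Theorem~\ref{main} pass at once to $\C_\varphi^\lambda$. Below $L^2$, however, the cutoff helps.

\begin{theorem}\label{reg}
Let $p\ge1$ and $1\le p_-\le2$. Then $\C^\lambda_\varphi$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ if
$\lambda>\frac1{p_-}-\frac12$, and it does not if $0\le\lambda<\frac4{3p_-}-\frac56$.
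\end{theorem}

\begin{remark}
The two bounds agree at $p_-=1$, where the critical order is $1/2$. The second shows that the conjecture of \cite{RSSZ} fails for $p_-<8/5$, which reaches into the Carleson--Sj\"olin range $p_-\ge4/3$ of the planar Bochner--Riesz theorem \cite{CS}. The example of Section~\ref{ss:focus} shows that it also fails for $p>2$. We do not determine the critical order of the regularized operator for $1<p_-<2$, and we do not treat higher dimensions.
\end{remark}

The proof starts, as in \cite{JLV,RSSZ}, by writing the part of the operator at distance $\delta$ from the singularity as a sum of $O(\delta^{-1})$ products $P_kf\cdot Q_kg$. Here $P_k$ and $Q_k$ are projections onto thin sectors. The argument of \cite{RSSZ} then separates $f$ from $g$ by the Cauchy--Schwarz inequality and uses $L^4$ square function estimates of the type proved by C\'ordoba \cite{Co}. We keep the two factors together and use that their sectors are transversal.

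Transversality enters twice. First, the classical $L^2$ bound for a product of transversal waves, applied to groups of sectors whose size depends on $|\xi|/|\eta|$, gives the local $L^2$ range. Second, transversality of the kernels controls the product of the two bad parts in a Calder\'on--Zygmund decomposition. This gives an $L^1\times L^1\to L^{1/2,\infty}$ bound that loses essentially only the number of sectors.

For the converse, an input of very high frequency can select the aperture of the cone separately at each point. So \eqref{eq:main} implies a maximal inequality for the other input. A similar use of a modulated input, to recover Carleson's operator, appears in \cite{DT}.

\subsection*{Organization of the paper}
Section~\ref{s:dec} reduces the sufficiency part of Theorem~\ref{main} to two propositions, which are proved in Sections~\ref{s:L2} and~\ref{s:weak}. Section~\ref{s:nec} proves necessity. Section~\ref{s:reg} proves Theorem~\ref{reg}.

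\subsection*{Notation}
The symbols $\lesssim$ and $\approx$ allow constants that depend on the exponents, on fixed bump functions, and on $\eps$ and $M$. Here $\eps>0$ is arbitrarily small and $M$ is arbitrarily large. We put $s=\xi_1/\xi_2$ and $t=\eta_1/\eta_2$. The spectrum of a function is the support of its Fourier transform.

\section{Decomposition of the multiplier. Sufficiency in Theorem~\ref{main}}\label{s:dec}

A function $a$ is \emph{adapted} to an interval $I$ if it is supported in $I$ and $|a^{(m)}|\lesssim_m|I|^{-m}$ for all $m$. Let $P_a$ be the linear multiplier with symbol $a(\xi_1/\xi_2)$. If $I$ has centre $\theta$ and length $\approx d$, the substitution
\begin{equation}\label{eq:subst}
\xi=(d\widetilde\xi_1+\theta\widetilde\xi_2,\ \widetilde\xi_2)
\end{equation}
turns this symbol into a homogeneous function of degree zero which is smooth off the origin, with uniform bounds. Hence
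\begin{equation}\label{eq:mikhlin}
\|P_af\|_q\lesssim\|f\|_q,\qquad 1<q<\infty.
\end{equation}

\subsection{Transversal systems}
A \emph{transversal system at scale} $\delta\in(0,1/2]$ consists of the following data:
\begin{itemize}
\item a finite set $\K$ of consecutive integers, and numbers $d_1,d_2\in[\delta/2,1]$;
\item points $\theta_k,\theta_k'$, $k\in\K$, with $|\theta_k-\theta_l|\approx d_1|k-l|$ and $|\theta'_k-\theta'_l|\approx d_2|k-l|$;
\item functions $a_k,b_k$ adapted to subintervals of $[-\frac1{10},\frac1{10}]$ with centres $\theta_k,\theta_k'$ and lengths $\approx d_1$, $\approx d_2$, respectively.
\end{itemize}
Note that $d_1\#\K\lesssim1$ and $d_2\#\K\lesssim1$, so $\#\K\lesssim\delta^{-1}$. Let $P_k$ and $Q_k$ have symbols $a_k(\xi_1/\xi_2)$ and $b_k(\eta_2/\eta_1)$, and put
\[
T(f,g)=\sum_{k\in\K}P_kf\cdot Q_kg .
\]
The definition is symmetric under exchanging the two inputs and the two coordinates.

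\begin{proposition}\label{p:L2}
If $2<p_1,p_2<\infty$ and $p<2$, then $\|T(f,g)\|_p\lesssim\delta^{-\eps}\|f\|_{p_1}\|g\|_{p_2}$.
\end{proposition}

\begin{proposition}\label{p:weak}
For $f,g\in L^1\cap L^2$,
\[
\Big\|\sum_{k\in\K}|P_kf|\,|Q_kg|\Big\|_{L^{1/2,\infty}}\lesssim\delta^{-1-\eps}\|f\|_1\|g\|_1 .
\]
\end{proposition}

\begin{coro}\label{c:all}
If $1<p_1,p_2<\infty$, then $\|T(f,g)\|_p\lesssim\delta^{-\lambda(p_1,p_2)-\eps}\|f\|_{p_1}\|g\|_{p_2}$.
\end{coro}

\begin{proof}
For $\alpha\in(0,1)^2\cup\{(1,1)\}$, let $\Lambda(\alpha)$ be the infimum of the numbers $\Lambda\ge0$ such that
\[
u\,|\{|T(\one_E,\one_F)|>u\}|^{\alpha_1+\alpha_2}\lesssim\delta^{-\Lambda}|E|^{\alpha_1}|F|^{\alpha_2}
\]
for all systems, all $u>0$ and all sets $E,F$ of finite measure. Taking geometric means shows that $\Lambda$ is convex.

Proposition~\ref{p:L2} gives $\Lambda=0$ in the open triangle with vertices $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$. The triangle inequality and \eqref{eq:mikhlin} give $\Lambda\le1$ when $\alpha_1+\alpha_2\le1$. Proposition~\ref{p:weak} gives $\Lambda(1,1)\le1$. So $\Lambda$ is finite, hence continuous, in the open square.

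On each region of Figure~\ref{fig} the function $\lambda(1/\alpha_1,1/\alpha_2)$ is affine. It equals $0$ at the three vertices just listed and $1$ at the corners of the square. Write $\alpha$ as a convex combination of the vertices of its region, and approximate these vertices by points where the above bounds hold. By convexity and continuity, $\Lambda(\alpha)\le\lambda(1/\alpha_1,1/\alpha_2)$.

The bilinear Marcinkiewicz theorem \cite{GK} states that restricted weak type bounds with constant $B$ at three non-collinear points give a strong type bound with constant $O(B)$ at each interior point of their triangle. Apply it to a small triangle around $(1/p_1,1/p_2)$.
\end{proof}

\subsection{Reduction to transversal systems}\label{ss:red}
Let $\lambda>0$. Choose $\psi\in C_c^\infty([1/2,2])$ with $u_+^\lambda=\sum_\delta\delta^\lambda\psi(u/\delta)$ for $u\le1$, where $\delta=1,\frac12,\frac14,\dots$ Then $\C^\lambda=\sum_\delta\delta^\lambda\C_\delta$, where $\C_\delta$ has symbol $\psi(N-Ns^2-Nt^2)$ and $N=1/\delta$.

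Take $\chi\in C_c^\infty((-1,1))$ with $\sum_k\chi(\cdot-k)=1$, and $\widetilde\chi\in C_c^\infty((-4,4))$ equal to $1$ on $[-3,3]$. Expand $\psi(u)=\sum_\nu c_\nu e^{2\pi i\nu u/10}$ on $[-5,5]$; the coefficients decay rapidly. Put $\chi_\nu(u)=\chi(u)e^{-2\pi i\nu u/10}$, and define $\widetilde\chi_\nu$ likewise. Then
\begin{equation}\label{eq:sep}
\psi(N-Ns^2-Nt^2)=\sum_{\nu\in\Z}c_\nu\sum_{k=0}^N\chi_\nu(Ns^2-k)\,\widetilde\chi_\nu\big(Nt^2-(N-k)\big).
\end{equation}
Each of our estimates uses only finitely many derivatives of the bumps, so its constant grows polynomially in $\nu$. The decay of $c_\nu$ absorbs this growth, and we fix $\nu$ from now on.

The first factor in the $k$th term of \eqref{eq:sep} is a sum of at most two functions adapted to intervals of length $\approx(N(k+1))^{-1/2}$. The same holds for the second factor with $N-k$ in place of $k$. Fix a large absolute constant $C_0$, and call $k$ \emph{exceptional} if it is within $C_0$ of $Z=\{0,N/2,N\}$. The $O(1)$ exceptional terms are bounded by \eqref{eq:mikhlin} and H\"older's inequality.

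Partition the other indices into $O(\log N)$ blocks $\K$ of consecutive integers with
\[
\#\K\le C_0^{-1}\operatorname{dist}(\K,Z).
\]
Split each block into four parts according to the signs of $s$ and $t$. In one such part the two factors are adapted to intervals centred at
\[
s_k=\pm\sqrt{k/N},\qquad t_k=\pm\sqrt{1-k/N}.
\]
Fix $k_0\in\K$, and put $u=s_{k_0}$, $v=t_{k_0}$, $e_1=(Nk_0)^{-1/2}$ and $e_2=(N(N-k_0))^{-1/2}$. The intervals have lengths $\approx e_1$ and $\approx e_2$, and
\[
|s_k-s_l|\approx e_1|k-l|,\qquad |t_k-t_l|\approx e_2|k-l|.
\]
Moreover,
\begin{equation}\label{eq:block}
\#\K\cdot\max\{e_1,e_2\}\lesssim C_0^{-1}|u-v|.
\end{equation}
Indeed, $|u-v|\gtrsim|k_0-N/2|/N$. If $N/4\le k_0\le3N/4$, then $e_1\approx e_2\approx1/N$ and $\#\K\le C_0^{-1}|k_0-N/2|$. If $k_0<N/4$, then $|u-v|\approx1$ and $\#\K\,e_2\le\#\K\,e_1\le C_0^{-1}$. The remaining case is symmetric.

Now apply the linear map
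\begin{equation}\label{eq:linear}
\xi\longmapsto(\xi_1-u\xi_2,\ \xi_1-v\xi_2)
\end{equation}
to both frequency variables. Because $1/p=1/p_1+1/p_2$, this does not change the operator norm. The new ratios $\xi_1/\xi_2$ and $\eta_2/\eta_1$ are $(s-u)/(s-v)$ and $(t-v)/(t-u)$. By \eqref{eq:block}, if $C_0$ is large, we obtain a transversal system at scale $\delta$ with $d_1=e_1/|u-v|$ and $d_2=e_2/|u-v|$.

\begin{proof}[Proof of the sufficiency in Theorem~\ref{main}]
The functional $\|\cdot\|_p^{\min(p,1)}$ is subadditive. Corollary~\ref{c:all} and the reduction above therefore give
\[
\|\C_\delta(f,g)\|_p\lesssim\delta^{-\lambda(p_1,p_2)-\eps}\|f\|_{p_1}\|g\|_{p_2}.
\]
If $\lambda>\lambda(p_1,p_2)$, we may multiply by $\delta^\lambda$ and sum in $\delta$.
\end{proof}

\section{Local $L^2$ estimates: proof of Proposition~\ref{p:L2}}\label{s:L2}

Let $\phi$ be smooth and supported in $\frac12\le|u|\le2$, with $\sum_i\phi(2^{-i}u)=1$ for $u\ne0$. Let $\Delta_i$ and $\Delta_j'$ have symbols $\phi(2^{-i}\xi_2)$ and $\phi(2^{-j}\eta_1)$. Put
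\[
|x|_k=d_1|x_1|+|x_2+\theta_kx_1|,\qquad |x|_k'=d_2|x_2|+|x_1+\theta'_kx_2|.
\]
By \eqref{eq:subst}, the kernels $K_{k,i}$ of $P_k\Delta_i$ and $K'_{k,j}$ of $Q_k\Delta_j'$ satisfy
\begin{equation}\label{eq:ker}
|K_{k,i}(x)|\lesssim\frac{d_12^{2i}}{(1+2^i|x|_k)^{M}},\qquad
|K'_{k,j}(x)|\lesssim\frac{d_22^{2j}}{(1+2^j|x|'_k)^{M}}.
\end{equation}
We also have
\begin{equation}\label{eq:lq}
\Big(\sum_k\|P_kf\|_q^q\Big)^{1/q}\lesssim\delta^{-\eps}\|f\|_q,\qquad 2\le q<\infty,
\end{equation}
and likewise for $Q_k$. For $q=2$ this is Plancherel's theorem. For a large exponent $r$ it holds with constant $C_r\delta^{-1/r}$ by \eqref{eq:mikhlin}. Interpolation gives the general case.

\subsection{A group of sectors at fixed frequencies}

\begin{lemma}\label{l:group}
Let $i,j\in\Z$, and let $\tau\subset\K$ consist of $n$ consecutive integers, where
\begin{equation}\label{eq:balanced}
nd_12^i\lesssim2^j,\qquad nd_22^j\lesssim2^i.
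\end{equation}
Put $f_k=P_k\Delta_if$ and $g_k=Q_k\Delta_j'g$. Then
\begin{align}
\Big\|\sum_{k\in\tau}f_kg_k\Big\|_2&\lesssim\delta^{-\eps}\|g\|_\infty\Big(\sum_{k\in\tau}\|f_k\|_2^2\Big)^{1/2},\label{eq:groupa}\\
\Big\|\sum_{k\in\tau}f_kg_k\Big\|_1&\lesssim\delta^{-\eps}n^{1/2}\|f\|_1\|g\|_\infty.\label{eq:groupb}
\end{align}
The same estimates hold with the roles of $f$ and $g$ exchanged.
\end{lemma}

Estimate \eqref{eq:groupb} is needed only for Theorem~\ref{reg}.

\begin{proof}
Put $\rho_1=d_12^i$ and $\rho_2=d_22^j$. Define
\[
L_k(\xi)=\xi_1-\theta_k\xi_2,\qquad L_k'(\xi)=\xi_2-\theta_k'\xi_1,\qquad
\Omega_k=\{|L_k|\le\rho_1,\ |L_k'|\le\rho_2\}.
\]
The spectrum of $f_k$ lies in $\{|L_k|\lesssim\rho_1\}$, and that of $g_k$ lies in $\{|L'_k|\lesssim\rho_2\}$. By \eqref{eq:balanced},
\[
nd_1(\rho_1+\rho_2)\lesssim\rho_1,\qquad nd_2(\rho_1+\rho_2)\lesssim\rho_2,\qquad \rho_1+\rho_2\lesssim\min\{2^i,2^j\}.
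\]
Since $|\xi|\lesssim\rho_1+\rho_2$ on $\Omega_k$, the first two inequalities show that $\Omega_k\subset C\Omega_l$ for all $k,l\in\tau$. Let $\Omega$ be one of these parallelograms, and let
\[
U=\{x:|x\cdot\xi|\le1\text{ for all }\xi\in\Omega\}.
\]
This is a parallelogram with $|U|\approx(\rho_1\rho_2)^{-1}$.

We have the identities
\[
x\cdot\xi=x_1L_k(\xi)+(x_2+\theta_kx_1)\xi_2=x_2L_k'(\xi)+(x_1+\theta_k'x_2)\xi_1.
\]
They give $|x\cdot\xi|\lesssim\min\{2^i|x|_k,\,2^j|x|_k'\}$ for $\xi\in\Omega$ and $k\in\tau$. By \eqref{eq:ker}, the kernels $K_{k,i}$ and $K_{k,j}'$ thus have $L^1$ norm $O(\delta)$ outside $\delta^{-\eps}U$.

Let $V$ be a translate of $U$. On $V$ we may replace $g$ by its restriction to $V+\delta^{-\eps}U$, which changes each $g_k$ by $O(\delta\|g\|_\infty)$. Plancherel's theorem then yields
\begin{equation}\label{eq:locorth}
\sum_{k\in\tau}\int_V|g_k|^2\lesssim\delta^{-2\eps}|U|\,\|g\|_\infty^2.
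\end{equation}

Tile the plane by translates $V$ of $U$. Let $w_V$ be affine images of a fixed Schwartz function such that $|w_V|\ge1$ on $V$, the spectrum of $w_V$ lies in $\Omega$, and $\sum_V|w_V|^2\lesssim1$. The spectra of $w_Vf_k$ and $w_Vg_k$ still lie in the strips $\{|L_k|\lesssim\rho_1\}$ and $\{|L_k'|\lesssim\rho_2\}$. Any translates of these strips meet in a set of area $O(\rho_1\rho_2)$. By the Cauchy--Schwarz inequality on the Fourier side,
\[
\|w_Vf_k\cdot w_Vg_k\|_2\lesssim|U|^{-1/2}\|w_Vf_k\|_2\|w_Vg_k\|_2.
\]
Sum in $k$, and use \eqref{eq:locorth} together with the decay of $w_V$. We get
\[
\Big\|\sum_{k\in\tau}f_kg_k\Big\|^2_{L^2(V)}
\lesssim\frac1{|U|}\sum_{k\in\tau}\|w_Vf_k\|_2^2\sum_{k\in\tau}\|w_Vg_k\|_2^2
\lesssim\delta^{-2\eps}\|g\|_\infty^2\sum_{k\in\tau}\|w_Vf_k\|_2^2.
\]
Summing in $V$ proves \eqref{eq:groupa}.

For \eqref{eq:groupb}, write $g_k=\widetilde K_k*g_k$, where $\widetilde K_k$ is the kernel of a slightly enlarged version of $Q_k\Delta_j'$. It obeys the same bound \eqref{eq:ker}. Then
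\[
\|f_kg_k\|_1\le\iint|f(y)|\,W_k(z-y)\,|g_k(z)|\,dz\,dy,\qquad W_k(z)=\int|K_{k,i}(x)|\,|\widetilde K_k(x-z)|\,dx.
\]
Using the coordinates $x_2+\theta_kx_1$ and $x_1+\theta_k'x_2$ in the last integral, we find $W_k\lesssim\rho_1\rho_2\approx|U|^{-1}$. Also, $W_k$ has integral $O(\delta)$ outside $2\delta^{-\eps}U$. By the Cauchy--Schwarz inequality and \eqref{eq:locorth},
\[
\sum_{k\in\tau}\int W_k(z-y)|g_k(z)|\,dz\lesssim\delta^{-3\eps}n^{1/2}\|g\|_\infty .
\]
This proves \eqref{eq:groupb}. The hypotheses are symmetric, so the last assertion follows.
\end{proof}

\subsection{Summation over frequencies}
Write
\[
T(f,g)=\sum_{i,j}\sum_kP_k\Delta_if\cdot Q_k\Delta_j'g.
\]
By symmetry it suffices to treat the terms with $j\le i$. We may restrict $i$ to a finite range, since the bounds will not depend on that range. For $j\le i$, the spectrum of $P_k\Delta_if\cdot Q_k\Delta'_jg$ lies in
\begin{equation}\label{eq:spec}
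\big\{\zeta:\ 2^{i-2}\le|\zeta_2|\le2^{i+2},\quad|\zeta_1/\zeta_2-\theta_k|\lesssim d_1+2^{j-i}\big\},
\end{equation}
because $|\eta_2|\le|\eta_1|/10\le2^j/5$ on the spectrum of the second factor. Let $l_0\ge0$ be the least integer with $2^{-l_0}\le d_1$. Then $l_0\lesssim\log(1/\delta)$.

\subsubsection{The terms with $i-j\ge l_0$}
Let $S_j'=\sum_{j'\le j}\Delta'_{j'}$. These operators are dominated by the Hardy--Littlewood maximal function in $x_1$. Let $\widetilde\Delta_i$ and $\widetilde P_k$ be enlarged versions of $\Delta_i$ and $P_k$, with even symbols equal to $1$ on the set \eqref{eq:spec} when $i-j\ge l_0$. The pairing of the present terms with a function $h$ equals
\[
\sum_k\int\sum_i\Delta_iP_kf\cdot S'_{i-l_0}Q_kg\cdot\widetilde\Delta_i\widetilde P_kh .
\]
By the one-dimensional Littlewood--Paley and maximal theorems, this is at most a constant times
\[
\sum_k\|P_kf\|_{p_1}\|Q_kg\|_{p_2}\|\widetilde P_kh\|_{p'}.
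\]
The exponents $p_1,p_2,p'$ lie in $(2,\infty)$ and their reciprocals add up to $1$. H\"older's inequality in $k$ and \eqref{eq:lq}, which also holds for $\widetilde P_k$, give the required bound.

\subsubsection{The terms with $0\le i-j<l_0$}
Let $T_l$ be the sum of the terms with $i-j=l$. Cut $\K$ into consecutive groups $\tau$ of $\lceil2^{-l}/d_1\rceil$ elements, the last one possibly shorter. Each group satisfies \eqref{eq:balanced}: the first inequality holds because $2^{-l}>d_1$, and the second because $d_2\#\K\lesssim1$. Put
\[
T_{i,\tau}=\sum_{k\in\tau}P_k\Delta_if\cdot Q_k\Delta'_{i-l}g.
\]
By \eqref{eq:spec}, its spectrum lies where $|\zeta_2|\approx2^i$ and $|\zeta_1/\zeta_2-\theta_{\min\tau}|\lesssim2^{-l}$. The points $\theta_{\min\tau}$ are separated by $\gtrsim2^{-l}$, so these spectra have bounded overlap as $(i,\tau)$ varies. By \eqref{eq:groupa} and Plancherel's theorem,
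\[
\|T_l(f,g)\|_2^2\lesssim\sum_{i,\tau}\|T_{i,\tau}\|_2^2\lesssim\delta^{-2\eps}\|g\|_\infty^2\sum_{i,k}\|P_k\Delta_if\|_2^2\lesssim\delta^{-2\eps}\|f\|_2^2\|g\|_\infty^2.
\]
In the same way, $\|T_l(f,g)\|_2\lesssim\delta^{-\eps}\|f\|_\infty\|g\|_2$. The Cauchy--Schwarz inequality gives $\|T_l(f,g)\|_1\lesssim\|f\|_2\|g\|_2$. Complex interpolation and summation over the $O(\log(1/\delta))$ values of $l$ complete the proof of Proposition~\ref{p:L2}. \qed

\section{The weak type estimate: proof of Proposition~\ref{p:weak}}\label{s:weak}

Normalize $\|f\|_1=\|g\|_1=1$. Fix $\kappa>0$ and $0<\eps<1/2$, and write $\mathcal L=\log(2/\delta)$. Take Calder\'on--Zygmund decompositions at height $\kappa$:
\[
f=f_0+f_1,\quad f_1=\sum_Rf_R,\qquad\qquad g=g_0+g_1,\quad g_1=\sum_{R'}g_{R'}.
\]
Thus $\|f_0\|_\infty\lesssim\kappa$ and $\|f_0\|_1\le1$. The dyadic squares $R$ are disjoint, with $\sum|R|\le1/\kappa$. Each $f_R$ is supported in $R$, has mean zero, and satisfies $\|f_R\|_1\lesssim\kappa|R|$. The same holds for $g$. We write $\ell(R)$ for the side length.

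Let $E$ be the union of all the squares $3R$ and $3R'$ and of the sets
\[
\{|P_kf_0|>\delta^{-\eps}\kappa\},\qquad\{|Q_kg_0|>\delta^{-\eps}\kappa\},\qquad k\in\K.
\]
By \eqref{eq:mikhlin} with $q=1/\eps$, each of these sets has measure $O(\delta/\kappa)$. Hence $|E|\lesssim1/\kappa$. We will prove that, for every $k$,
\begin{equation}\label{eq:goal}
\int_{E^c}|P_kf|\,|Q_kg|\lesssim\delta^{-2\eps}\kappa.
\end{equation}
Summing in $k$ and applying Chebyshev's inequality then gives
\[
\Big|\Big\{\sum_k|P_kf||Q_kg|>\delta^{-1-2\eps}\kappa^2\Big\}\Big|\lesssim\frac1\kappa,
\]
which is the proposition.

\subsection{Pointwise bounds for the bad parts}
Fix $k$. By \eqref{eq:subst}, off the origin the kernel $K$ of $P_k$ satisfies
\[
|K(x)|\lesssim d_1|x|_k^{-2},\qquad|\nabla K(x)|\lesssim d_1|x|_k^{-3}.
\]
Also $d_1|x|\lesssim|x|_k\lesssim|x|$. For $x\notin3R$ we use the cancellation of $f_R$ if the $|\cdot|_k$-distance from $x$ to $R$ is much larger than $\ell(R)$, and the size bound otherwise. This gives
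\[
|P_kf_R(x)|\lesssim\int\frac{d_1}{|x-y|_k^2}\min\Big\{1,\frac{\ell(R)}{|x-y|_k}\Big\}|f_R(y)|\,dy,
\]
and $|x-y|_k\gtrsim d_1\ell(R)$ on the support of the integrand.

For a symmetric convex body $\Gamma$, let $A_\Gamma$ be convolution with $\one_\Gamma/|\Gamma|$. For dyadic $r$, put
\[
\Gamma_r=\{|x|_k\le d_1r\},\qquad\Gamma_r'=\{|x|_k'\le d_2r\}.
\]
Since $|\Gamma_r|\approx d_1r^2$ and $d_1\ge\delta/2$, we obtain on $E^c$
\begin{equation}\label{eq:badpt}
|P_kf_1|\lesssim\sum_rA_{\Gamma_r}\mu_r,\qquad\mu_r=\sum_{\ell(R)\le r}\min\Big\{1,\frac{\ell(R)}{\delta r}\Big\}|f_R|.
\end{equation}
Likewise $|Q_kg_1|\lesssim\sum_rA_{\Gamma_r'}\mu_r'$ on $E^c$, where $\mu'_r$ is formed from the $g_{R'}$. Summing a geometric series gives
\begin{equation}\label{eq:mass}
\sum_r\|\mu_r\|_1+\sum_r\|\mu'_r\|_1\lesssim\mathcal L.
\end{equation}

Three of the four terms in \eqref{eq:goal} are now under control. We have $\|P_kf_0\|_2\|Q_kg_0\|_2\lesssim\kappa$. By the definition of $E$, \eqref{eq:badpt} and \eqref{eq:mass}, each of the two mixed terms is $O(\delta^{-\eps}\kappa\mathcal L)$.

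\subsection{The product of the bad parts}
It remains to estimate
\[
\sum_{r,r'}\int A_{\Gamma_r}\mu_r\cdot A_{\Gamma'_{r'}}\mu'_{r'}.
\]
By symmetry we may assume $r'\le r$. The averages are self-adjoint, so by \eqref{eq:mass} it is enough to show that, for each $r$,
\begin{equation}\label{eq:sup}
\Big\|\sum_{r'\le r}A_{\Gamma_r}A_{\Gamma'_{r'}}\mu'_{r'}\Big\|_\infty\lesssim\kappa\mathcal L.
\end{equation}

We use two simple facts. First, let $G_u=\sum_{\ell(R')\le u}|g_{R'}|$. Then
\[
\mu'_{r'}\le G_{r'},\qquad\sum_{r'\le u}\mu'_{r'}\lesssim\mathcal L\,G_u,
\]
and the average of $G_u$ over any disc of radius $\approx u$ is $O(\kappa)$. Second, let $\sigma$ be a probability measure supported in $C\Gamma$. Then $\one_\Gamma\le\one_{(C+1)\Gamma}*\sigma$ and $\one_\Gamma*\sigma\le\one_{(C+1)\Gamma}$. So, for $\mu\ge0$,
\begin{equation}\label{eq:insert}
A_\Gamma\mu\lesssim A_{(C+1)\Gamma}(\sigma*\mu),\qquad A_\Gamma(\sigma*\mu)\lesssim A_{(C+1)\Gamma}\mu.
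\end{equation}

Suppose that $d_1r<r'\le r$. There are $O(\mathcal L)$ such $r'$. Let $\sigma$ and $\sigma'$ be normalized length on the segments
\[
\{u(1,-\theta_k):|u|\le r'\}\subset\Gamma_r,\qquad\{u(-\theta_k',1):|u|\le r'\}\subset\Gamma'_{r'}.
\]
These segments are transversal, so $\sigma*\sigma'\lesssim r'^{-2}\one_{B(0,Cr')}$. By \eqref{eq:insert},
\[
\|A_{\Gamma_r}A_{\Gamma'_{r'}}\mu'_{r'}\|_\infty\lesssim\|\sigma*\sigma'*G_{r'}\|_\infty\lesssim\kappa.
\]

Suppose that $r'\le d_1r$. Then $\Gamma'_{r'}\subset B(0,Cd_1r)\subset C'\Gamma_r$. By the second inequality in \eqref{eq:insert}, the sum of all these terms is $\lesssim\mathcal L\,A_{C''\Gamma_r}G_{d_1r}$. The first inequality in \eqref{eq:insert}, with $\sigma$ equal to normalized area on $B(0,d_1r)$, bounds this by $O(\kappa\mathcal L)$.

This proves \eqref{eq:sup}, hence \eqref{eq:goal} and Proposition~\ref{p:weak}. \qed

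\section{Necessity in Theorem~\ref{main}}\label{s:nec}

Assume that \eqref{eq:main} holds. The operator is symmetric in $f$ and $g$, so each conclusion about $p_1$ also holds for $p_2$. We use the standard asymptotic formula
\begin{equation}\label{eq:asym}
\int_0^\infty u^\lambda\phi(u)e^{-2\pi iyu}\,du=c_\lambda\phi(0)y^{-1-\lambda}+O(y^{-2-\lambda}),\qquad y\to+\infty,
\end{equation}
valid for $\phi\in C_c^\infty(\R)$, with $c_\lambda\ne0$. The error is $O(y^{-M})$ if $\phi$ is constant near $0$.

\subsection{A maximal inequality}
For $0<r<1$, let $C_r^\lambda$ be the linear multiplier with symbol $(r^2-s^2)_+^\lambda$.

\begin{lemma}\label{l:max}
For $f\in\mathcal S(\R^2)$ we have $\big\|\sup_{0<r<1}|C^\lambda_rf|\big\|_{p_1}\le C\|f\|_{p_1}$.
\end{lemma}

\begin{proof}
Since $C_r^\lambda f(x)$ is continuous in $r$, it suffices to bound $F=\max_{r\in\Sigma}|C_r^\lambda f|$ uniformly over finite sets $\Sigma$. Let $g_r\in C_c^\infty$, $r\in\Sigma$, have disjoint supports, and put
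\[
g^N(x)=\sum_{r\in\Sigma}g_r(x)e^{2\pi iNx\cdot v_r},\qquad v_r=(\sqrt{1-r^2},1).
\]
The ratio of the two coordinates of $\eta+Nv_r$ tends to $\sqrt{1-r^2}$ as $N\to\infty$. By dominated convergence, $|\C^\lambda(f,g^N)|\to\sum_r|g_r||C_r^\lambda f|$ uniformly. Hence \eqref{eq:main} gives
\[
\Big\|\sum_r|g_r|\,|C_r^\lambda f|\Big\|_p\le C\|f\|_{p_1}\Big\|\sum_r|g_r|\Big\|_{p_2}.
\]
Partition the plane into measurable sets $E_r$ on which $F=|C_r^\lambda f|$. Let $w\ge0$ be bounded with compact support. Approximate the functions $w\one_{E_r}$, boundedly and almost everywhere, by smooth functions with disjoint supports. We obtain $\|wF\|_p\le C\|f\|_{p_1}\|w\|_{p_2}$.

If $p_1=\infty$, this is the claim. Otherwise take $w=F^{p_1/p_2}\one_B$ and let the disc $B$ increase to $\R^2$.
\end{proof}

The symbol of $C_r^\lambda$ is homogeneous of degree zero and not constant, so it is not the Fourier transform of a finite measure. Thus the lemma already forces $1<p_1<\infty$.

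\subsection{The conditions $\lambda>2/p_1-1$ and $\lambda>0$}
Let $\widehat f(\xi)=\chi(s)\beta(\xi_2)\xi_2^\lambda$. Here $\chi\in C_c^\infty((0,1))$ equals $1$ on $[\frac14,\frac34]$, and $\beta\in C_c^\infty((1,2))$ has integral $1$. Suppose $x_1$ is large and $r=-x_2/x_1\in[\frac13,\frac23]$. By \eqref{eq:asym},
\begin{align*}
C_r^\lambda f(x)&=\int\beta(\rho)\rho^{1+\lambda}\int(r^2-s^2)_+^\lambda\chi(s)e^{2\pi i\rho x_1(s-r)}\,ds\,d\rho\\
&=c_\lambda(2r)^\lambda x_1^{-1-\lambda}+O(x_1^{-2-\lambda}).
\end{align*}
So the maximal function is $\gtrsim|x|^{-1-\lambda}$ for large $x$ in a sector. Lemma~\ref{l:max} forces $(1+\lambda)p_1>2$.

Next suppose that $\lambda=0$. For each finite set of apertures, the lemma extends by density to all $f\in L^{p_1}$. Apply it to the function with Fourier transform $\one_{s>0}\sgn(\xi_2)\widehat h(\xi)$, where $h\in L^{p_1}$, and note that
\[
\one_{0<s<r}\,\sgn(\xi_2)=\tfrac12\big(\sgn(\xi_1)-\sgn(\xi_1-r\xi_2)\big).
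\]
It follows that the maximal Hilbert transform over the directions $(1,-r)$, $r\in\Sigma$, is bounded on $L^{p_1}$ uniformly in the finite set $\Sigma\subset(0,1)$. This is impossible. For every $1<q<\infty$, the maximal Hilbert transform over any $n$ directions has $L^q$ norm at least $c_q\sqrt{\log n}$. That theorem is due to Karagulyan \cite{Ka} for $q=2$, and to {\L}aba, Marinelli and Pramanik \cite{LMP} in general.

\subsection{The condition $\lambda>1-2/p$}\label{ss:focus}
Suppose that $p>2$ and $\lambda\le1-2/p$. We use a focusing example, superposed over many scales to reach the endpoint. Take $0\le\chi\in C_c^\infty((0,1))$ with $\chi(1/2)>0$, and $\beta\in C_c^\infty((0,\infty))$ with $\int\beta(\rho)\rho\,d\rho=1$. For $r\ge1$ define
\[
\widehat{f_r}(\xi)=\beta(\xi_2)\,2s\,\one_{s>0}\,\chi(s^2)e^{2\pi irs^2}.
\]
The Hessian determinant of $\xi_1^2/\xi_2^2$ is $-4\xi_1^2/\xi_2^6$, which does not vanish on the support. Stationary phase, and integration by parts for $|x|\gg r$, give
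\[
|f_r(x)|\lesssim r^{-1}(1+|x|/r)^{-3}.
\]
Substituting $u=s^2$ and $v=t^2$, we find
\[
\C^\lambda(f_r,f_{r'})(0)=\iint(1-u-v)_+^\lambda\chi(u)\chi(v)e^{2\pi i(ru+r'v)}\,du\,dv .
\]
For $r\neq r'$ this is $O(|r-r'|^{-M})$, by integration by parts in $u-v$. For $r=r'\in\Z$, formula \eqref{eq:asym} shows that it equals $c\,r^{-1-\lambda}+O(r^{-2-\lambda})$, where $c=c_\lambda(\chi*\chi)(1)\ne0$.

Let
\[
f=\sum_{j=1}^J2^{j(1-2/p_1)}f_{2^j},\qquad g=\sum_{j=1}^J2^{j(1-2/p_2)}f_{2^j}.
\]
Then $|f(x)|\lesssim(1+|x|)^{-2/p_1}(1+2^{-J}|x|)^{-1}$. Hence $\|f\|_{p_1}\lesssim J^{1/p_1}$, and similarly $\|g\|_{p_2}\lesssim J^{1/p_2}$. On the other hand,
\[
\C^\lambda(f,g)(0)=\sum_{j=1}^J2^{j(1-2/p-\lambda)}\big(c+O(2^{-j})\big)+O(1)
\]
has modulus $\gtrsim J$ for large $J$. The spectrum of $\C^\lambda(f,g)$ lies in a fixed disc, so Bernstein's inequality and \eqref{eq:main} give $J\lesssim J^{1/p}$. This contradiction completes the proof of Theorem~\ref{main}. \qed

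\smallskip
The last example applies equally to $\C^\lambda_\varphi$: take $\beta$ supported where $\varphi\ne0$, and divide it by $\varphi$.

\section{The regularized operator: proof of Theorem~\ref{reg}}\label{s:reg}

By symmetry we may assume $p_1\le2\le p_2$.

\subsection{The upper bound}
Apply the decomposition of Section~\ref{ss:red} to $\varphi(D_2)f$ and $\varphi(D_2)g$. In the exceptional terms, the operators $P_a\varphi(D_2)$ have uniformly integrable kernels by \eqref{eq:subst}.

Now consider a block. After the map \eqref{eq:linear}, the relevant frequencies satisfy $|\xi_2|\approx|\eta_1|\approx|u-v|$. So only $O(1)$ pairs $(i,j)$ contribute, and $|i-j|\lesssim1$ for each of them. Lemma~\ref{l:group} therefore applies with $\tau=\K$. The block has norm $O(\delta^{-\eps})$ on $L^2\times L^\infty$ and $O(\delta^{-1/2-\eps})$ on $L^1\times L^\infty$. By the Cauchy--Schwarz inequality it has norm $O(1)$ on $L^2\times L^2$. Complex interpolation gives the bound $O(\delta^{-(1/p_1-1/2)-\eps})$, which we multiply by $\delta^\lambda$ and sum.

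\subsection{The lower bound}
Suppose that $\C^\lambda_\varphi$ is bounded. We test it on a function $f$ concentrated near a segment of length about $R^{2/3}$. The function $g$ will be chosen, separately in each angular window of width about $R^{-1/3}$, so that the oscillation cancels up to third order.

\subsubsection{A formula for the operator}
Fix $\rho_0$ with $\varphi(\rho_0)\ne0$. Put
\[
\gamma(t)=\sqrt{1-t^2},\qquad H(t)=t-\gamma(t),\qquad t_0=-\tfrac35.
\]
At $t_0$ we have $\gamma'=\frac34$, $\gamma''=-\frac{125}{64}$, $H=-\frac75$ and $H'=\frac14$.

Let $\beta$ be a bump equal to $1$ near $\rho_0$ and supported where $\varphi\ne0$. Let $\omega$ be a bump with small support, equal to $1$ near $0$. Since $p\ge1$, multiplying the symbol by a function in $C_c^\infty(\R^4)$ preserves boundedness. So the operator $B$ with symbol
\[
(\gamma(t)-s)_+^\lambda\,\omega(\gamma(t)-s)\,\omega(t-t_0)\,\xi_2^\lambda\,\beta(\xi_2)\beta(\eta_2)
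\]
is bounded.

Let $F\in C_c^\infty(\R)$ and $G\in C_c^\infty(\R^2)$, with $G(t,\cdot)=0$ unless $\omega(t-t_0)=1$. Let $\omega_1$ be a bump equal to $1$ on $[-4,4]$. Define Schwartz functions $f$ and $g$ by
\[
\widehat f(\xi)=\omega_1(\xi_1)\widehat F(\xi_2),\qquad g(z)=\int[\beta(D)G(t,\cdot)](z_2+tz_1)\,dt .
\]
Then $\|f\|_{p_1}\lesssim\|F\|_{p_1}$, and $\|g\|_2\lesssim\|G\|_2$ by Plancherel's theorem. Let $R$ be large, and suppose $F$ and $G$ are bounded and supported in balls of radius $O(R)$. Integrating in $s$ by \eqref{eq:asym}, we obtain for $x_1\approx R$
\begin{equation}\label{eq:formula}
B(f,g)(x)=\frac{c_\lambda}{x_1^{1+\lambda}}\int[\beta(D)F](x_2+\gamma(t)x_1)\,[\beta^2(D)G(t,\cdot)](x_2+tx_1)\,dt+O(R^{-M}).
\end{equation}

\subsubsection{The test functions}
Let $c=-7\rho_0/6$. For $u$ near $t_0$, let $\Phi=\Phi_u(t,w)=a(t)w^2+b(t)w$, where
\[
a'=-\frac{2a}H,\qquad b'=-\frac{b+\rho_0\gamma'}H,\qquad a(u)=c\gamma'(u),\qquad b(u)=-\rho_0\gamma'(u).
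\]
With subscripts $t$ and $w$ denoting derivatives, this means that
\begin{equation}\label{eq:Phi}
\Phi_t=-\frac wH\,(\Phi_w+\rho_0\gamma'),\qquad\Phi_w(u,w)=\gamma'(u)(2cw-\rho_0).
\end{equation}
At $u=t=t_0$ and $w=-1$, direct computation gives
\begin{equation}\label{eq:values}
(\Phi_w,\ \Phi_t,\ \Phi_{ww},\ \Phi_{tw},\ \Phi_{tt})=\rho_0\,\big(1,\ -\tfrac54,\ -\tfrac74,\ \tfrac52,\ -\tfrac{275}{448}\big).
\end{equation}

Fix a large constant $C_1$, then a small constant $\eps_0$, and put $\sigma=\eps_0R^{-1/3}$. Let $\mathcal U$ be a maximal $C_1\sigma$-separated subset of $[t_0-\eps_0,t_0+\eps_0]$. Take $0\le\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Define
\begin{align*}
F(Rv)&=\chi(v/\sigma)\,e^{2\pi iR(\rho_0v+cv^2)},\\
G(t,Rw)&=\sum_{u\in\mathcal U}\chi\Big(\frac{t-u}\sigma\Big)\chi\Big(\frac{w+1}{\eps_0}\Big)e^{2\pi iR\Phi_u(t,w)}.
\end{align*}
On the supports, the local frequencies $\rho_0+2cv$ and $\Phi_w$ are $\rho_0+O(\eps_0)$. By non-stationary phase, the operators $\beta(D)$ and $\beta^2(D)$ change $F$ and $G(t,\cdot)$ only by $O(R^{-M})$, uniformly. We also have
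\begin{equation}\label{eq:norms}
\|f\|_{p_1}\lesssim R^{2/(3p_1)},\qquad\|g\|_2\lesssim R^{1/2}.
\end{equation}

\subsubsection{The output is large}
Write $x=RX$, $v(t)=X_2+\gamma(t)X_1$ and $w(t)=X_2+tX_1$. Thus $X_1=(w-v)/H$. Suppose that for some $u\in\mathcal U$
\[
|v(u)|\le\sigma/4,\qquad|w(u)+1|\le\eps_0/4.
\]
Then $X_1\approx1$ and $|v'(t)|\approx1$. If $C_1$ is large, only the window around this $u$ contributes to \eqref{eq:formula}. In particular, the sets of points $x$ belonging to different $u$ are disjoint, and their union has measure $\approx R^2$.

The phase in \eqref{eq:formula} is $2\pi R\Psi$, where $\Psi=\rho_0v+cv^2+\Phi_u(t,w)$. By the first identity in \eqref{eq:Phi},
\[
\frac{d\Psi}{dt}=X_1\big[(\rho_0+2cv)\gamma'+\Phi_w\big]+\Phi_t
=\frac vH\big[\gamma'(2cw-\rho_0)-\Phi_w-2cv\gamma'\big].
\]
By the second identity in \eqref{eq:Phi}, the last bracket vanishes when $t=u$ and $v=0$. So $d\Psi/dt=O(\sigma^2)$ on the support of the integrand. The phase therefore varies by $O(R\sigma^3)=O(\eps_0^3)$. The amplitude is nonnegative and equals $1$ on an interval of length $\approx\sigma$. Consequently
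\begin{equation}\label{eq:output}
\|B(f,g)\|_p\gtrsim\sigma R^{-1-\lambda}R^{2/p}\approx R^{-4/3-\lambda+2/p}.
\end{equation}

\subsubsection{The function $g$ is small}
We claim that $\|g\|_\infty\lesssim R^{-1/2}$. Up to an error $O(R^{-M})$, the value $g(RZ)$ is a sum over $u\in\mathcal U$ of integrals in $t$ with phases $2\pi R\Phi_u(t,w)$, where $w=Z_2+tZ_1$. The derivative of $\Phi_u(t,w)$ in $t$ is
\[
\Theta_u(t)=\Phi_t+Z_1\Phi_w=\rho_0\big(Z_1-\tfrac54\big)+O\big(\eps_0(1+|Z_1|)\big).
\]
If $|Z_1-\frac54|\ge C\eps_0$, integration by parts shows that every integral is $O(R^{-M})$.

Otherwise, if some integral is nonzero, $(u,t,w,Z_1)$ stays within $O(\eps_0)$ of $(t_0,t_0,-1,\frac54)$. By \eqref{eq:values},
\[
\Theta_u'(t)=\Phi_{tt}+2Z_1\Phi_{tw}+Z_1^2\Phi_{ww}=\tfrac{325}{112}\rho_0+O(\eps_0).
\]
Van der Corput's lemma shows that each integral is $O(R^{-1/2})$. Next, \eqref{eq:Phi} gives, with $w=Z_2+uZ_1$,
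\[
\Theta_u(u)=\gamma'(u)\Big[Z_1(2cw-\rho_0)-\frac{2cw^2}{H(u)}\Big],\qquad\frac d{du}\big[\Theta_u(u)\big]=\tfrac{75}{448}\rho_0+O(\eps_0).
\]
So for all but $O(1)$ of the $u\in\mathcal U$ we have $|\Theta_u|\gtrsim\sigma$ on the whole window. Those integrals are $O(R^{-M})$, because $R\sigma^2\approx R^{1/3}$. The claim follows.

Together with \eqref{eq:norms}, the claim gives $\|g\|_{p_2}\lesssim R^{2/p_2-1/2}$. By \eqref{eq:output} and the boundedness of $B$,
\[
R^{-4/3-\lambda+2/p_1+2/p_2}\lesssim R^{2/(3p_1)+2/p_2-1/2}.
\]
Letting $R\to\infty$, we conclude that $\lambda\ge\frac4{3p_1}-\frac56$. \qed

\end{document}
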